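\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\Hom{{\mathrm{Hom}}}
\def\Ext{{\mathrm{Ext}}}
\def\End{{\mathrm{End}}}
\def\tr{{\mathrm{tr}}}
\def\CC{{\mathbb C}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\fa{{\mathfrak{a}}}
\def\fy{{\mathfrak{y}}}
\def\lgg{{\langle\langle}}
\def\rgg{{\rangle\rangle}}
\def\ot{\otimes}
\def\cot{\mathbin{\widehat{\otimes}}}
\def\Lm{{\Lambda}}

\title{Isolated singularities of superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a superpotential in a complete free algebra isolated if, for matrices of every size, the critical locus of its trace is a single point of the quotient by conjugation. We prove that the Jacobi algebra of an isolated superpotential is either finite dimensional or 3-Calabi-Yau, and that almost every superpotential with a prescribed finite jet is isolated. Consequently, every complex superpotential of order at least three in three or more variables becomes Calabi-Yau after a perturbation of arbitrarily high order. The noncommutative Saito theorem of Hua and Zhou extends to all isolated superpotentials.
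\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $F=k\lgg x_1,\ldots,x_n\rgg$. A \emph{superpotential} $\Phi$ is a formal linear combination of cyclic words in the $x_i$. All superpotentials in this paper have order $\geq3$. Dividing $F$ by the closed ideal generated by the cyclic derivatives $D_i\Phi$ gives the \emph{Jacobi algebra} $\Lm(F,\Phi)$. One says that $\Phi$ is \emph{quasi-homogeneous} if it vanishes in $\Lm(F,\Phi)$ modulo the closed span of commutators. Our starting point is the following theorem of Hua and Zhou.

\begin{theorem}(\cite[Theorem 4.1]{HZ1})\label{HZ}
If $\Lm(F,\Phi)$ is finite dimensional, then $\Phi$ is quasi-homogeneous exactly when some change of variables makes it weighted homogeneous.
\end{theorem}

Here finite dimensionality stands in for the hypothesis that a singularity is isolated. It is a very strong substitute. Over $\CC$ it never holds if $n\geq3$, or if $n=2$ and $\Phi$ has order $\geq4$ (see \cite{IS} and \cite[Section 3]{BW}). By contrast, two facts underlie the commutative theory in every dimension. The Koszul complex on the partial derivatives of an isolated singularity is a resolution, and by a theorem of Tougeron \cite{To} almost every power series with a given jet has an isolated singularity. We prove noncommutative versions of both.

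Evaluating $\Phi$ on $n$-tuples of $d\times d$ matrices and taking the trace gives a formal function. Let $\mu_d(\Phi)$ be the dimension of the ring of conjugation invariant functions on its critical scheme (Definition \ref{def:mu}). Thus $\mu_1(\Phi)$ is the Milnor number of the abelianization of $\Phi$. We call $\Phi$ \emph{isolated} if every $\mu_d(\Phi)$ is finite. The role of the Koszul complex is played by Ginzburg's self-dual complex of bimodules \cite{Gi}, and $\Phi$ is called \emph{Calabi-Yau} if that complex is a resolution of $\Lm(F,\Phi)$. The Jacobi algebra is then a 3-Calabi-Yau algebra.

\begin{theorem}(Theorem \ref{dichotomy})\label{A}
If $\Phi$ is isolated, then exactly one of the following holds:
\begin{enumerate}
\item[$(1)$] $\Lm(F,\Phi)$ is finite dimensional and self-injective;
\item[$(2)$] $\Phi$ is Calabi-Yau.
\end{enumerate}
\end{theorem}

No grading, growth condition or chain condition is assumed. The next theorem says that the hypothesis almost always holds. The \emph{$N$-jet} of $\Phi$ is the sum of its terms of degree $\leq N$.

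\begin{theorem}(Theorem \ref{Tougeron} and Corollary \ref{dense})\label{B}
Every $N$-jet is the jet of an isolated superpotential, and the non-isolated superpotentials with that jet lie in countably many hypersurfaces. In particular, for $k=\CC$ and $n\geq3$, a very general superpotential with any prescribed jet is Calabi-Yau.
\end{theorem}

There are two further results. Theorem \ref{HZ} holds for all isolated superpotentials (Theorem \ref{Saito}). Also, on any quiver whose automorphism group is transitive on vertices, the generic superpotential either has a finite dimensional self-injective Jacobi algebra or is Calabi-Yau (Corollary \ref{quiver}).

By Van den Bergh \cite{VdB}, complete 3-Calabi-Yau algebras come from superpotentials. The converse problem, to recognize the superpotentials that are Calabi-Yau, goes back to Ginzburg \cite{Gi} and Bocklandt \cite{Bo}. Bocklandt treated generic homogeneous superpotentials of a fixed degree. In the inhomogeneous case, the usual method is to pass to a leading form which is already Calabi-Yau. Theorem \ref{B} shows that for $n\geq3$ no leading form, and indeed no finite jet, is an obstruction. For instance, $x_1^3+\cdots+x_n^3$ has a Jacobi algebra of infinite global dimension, and terms of arbitrarily high degree bring this dimension down to three.

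Theorem \ref{A} has a model in topology. An infinite pro-$p$ completion of an orientable three dimensional Poincar\'e duality group again satisfies Poincar\'e duality, provided that its open subgroups have finite abelianization \cite{KZ}. Our main step replaces the passage to subgroups by a deformation. When the Jacobi algebra is infinite dimensional, homology in Ginzburg's complex is used to deform a finite dimensional module over a second free algebra. The deformation is then specialized to a cyclic division algebra, where it gives a curve of critical points. The self-injectivity in case (1) is known (see \cite{HK,BHS}). Lemma \ref{restriction} is a form of the Gorenstein property of Keller and Reiten \cite{KR}.

Section \ref{sec:pre} sets up the complex and the numbers $\mu_d$. Section \ref{sec:arc} contains the deformation argument, which does not use the superpotential. Theorems \ref{A} and \ref{B} are proved in Sections \ref{sec:dich} and \ref{sec:Toug}. Section \ref{sec:Saito} returns to quasi-homogeneity.

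\section{Preliminaries}\label{sec:pre}

Until the end of Section \ref{sec:Toug} we allow several vertices. Let $Q$ be a finite quiver with vertex idempotents $e_v$ and arrows $x_j=e_{t(j)}x_je_{s(j)}$ for $j=1,\ldots,n$. Let $F$ be its complete path algebra, so that the setting of the introduction is the case of one vertex. A superpotential $\Phi$ is a formal linear combination of cycles of length $\geq3$, taken up to rotation. On a cycle $c$ and a path $p$ one sets
\[
D_jc=\sum_{c=ax_jb}ba,\qquad \partial_jp=\sum_{p=ax_jb}a\ot b.
\]
We extend these continuously and write $\partial_jf=(\partial_jf)'\ot(\partial_jf)''$. Put $f_j=D_j\Phi$, and let $\Lm$ be the quotient of $F$ by the closed ideal generated by the $f_j$. The arrow ideal of $F$ and its image in $\Lm$ are both denoted by $\fm$. Marking two arrows on a cycle shows that
\begin{equation}\label{Hessian}
(\partial_jf_i)'\ot(\partial_jf_i)''=(\partial_if_j)''\ot(\partial_if_j)'.
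\end{equation}

Apart from the arcs introduced below, $\Lm$-modules are pseudocompact, that is, inverse limits of finite dimensional modules killed by powers of $\fm$. They are left modules unless stated otherwise. Inverse limits and the completed tensor product $\cot$ over $k$ are exact on pseudocompact spaces (see \cite{VdB}). We write $S_v$ for the simple module at $v$, and $X^*$ for the linear dual of a finite dimensional module $X$.

Consider the complex of bimodules $P_3\xrightarrow{d_3}P_2\xrightarrow{d_2}P_1\xrightarrow{d_1}P_0$ with
\[
P_3=P_0=\bigoplus_v\Lm e_v\cot e_v\Lm,\quad
P_2=\bigoplus_i\Lm e_{s(i)}\cot e_{t(i)}\Lm,\quad
P_1=\bigoplus_j\Lm e_{t(j)}\cot e_{s(j)}\Lm.
\]
With subscripts indicating summands, its differentials are
\begin{align*}
d_3(a\ot b)&=\sum\nolimits_i(ax_i\ot b-a\ot x_ib)_i,\\
d_2((a\ot b)_i)&=\sum\nolimits_j\big(a(\partial_jf_i)'\ot(\partial_jf_i)''b\big)_j,\\
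d_1((a\ot b)_j)&=ax_j\ot b-a\ot x_jb.
\end{align*}
The sequence
\begin{equation}\label{presentation}
P_2\to P_1\to P_0\to\Lm\to0
\end{equation}
is the standard exact sequence attached to a presentation of an algebra by generators and relations.

\begin{definition}
The superpotential $\Phi$ is \emph{Calabi-Yau} if $H_2(P_\bullet)=H_3(P_\bullet)=0$.
\end{definition}

In that case $P_\bullet$ is a projective bimodule resolution of $\Lm$. It is self-dual by (\ref{Hessian}), so $\Lm$ is a 3-Calabi-Yau pseudocompact algebra \cite{Gi,VdB}.

For a right module $M'$ and a left module $M$, put
\[
H_i(M',M):=H_i(M'\cot_\Lm P_\bullet\cot_\Lm M).
\]
Each term of this complex is a finite sum of spaces $M'e_v\cot e_wM$. Hence these groups commute with inverse limits and have long exact sequences in both variables.

\begin{lemma}\label{homology}
\begin{enumerate}
\item[$(1)$] $H_1(\Lm,M)=0$ and $H_1(M',\Lm)=0$ for all $M$ and $M'$.
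\item[$(2)$] For finite dimensional $X$ there are natural isomorphisms
\[
H_3(X^*,M)\cong\Hom_\Lm(X,M),\qquad H_2(X^*,M)\cong\Ext^1_\Lm(X,M).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All terms of (\ref{presentation}) are projective on either side. So the sequence stays exact after tensoring with a module on one side, which proves (1).

For (2), identify $X^*e_v\ot e_wM$ with $\Hom_k(e_vX,e_wM)$. A chain of degree $3$ is a linear map $h:X\to M$ commuting with the $e_v$, and $d_3h=(hx_i-x_ih)_i$. This gives the first isomorphism. A chain of degree $2$ is a family of maps $g_i:e_{s(i)}X\to e_{t(i)}M$. By (\ref{Hessian}), the $j$-th component of its boundary is
\[
\sum\nolimits_i(\partial_jf_i)''\,g_i\,(\partial_jf_i)'=\sum\nolimits_i(\partial_if_j)'\,g_i\,(\partial_if_j)''.
\]
Let $x_i$ act on $M\oplus X$ by $\left(\begin{smallmatrix}x_i&g_i\\0&x_i\end{smallmatrix}\right)$. The right hand side is then the off-diagonal entry of $f_j$. So cycles are the extensions of $X$ by $M$ with a chosen linear splitting compatible with the $e_v$. Changing the splitting adds a boundary.
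\end{proof}

We turn to matrices. For a dimension vector $d=(d_v)$, let $E_d$ be the affine space of representations of $Q$ on the spaces $k^{d_v}$. It carries an action of $G=G_d=\prod_vGL_{d_v}$. Let $B=k[E_d]$, and let $\fn\subset B^G$ be the ideal of invariants vanishing at the origin. By \cite{LP}, $\fn$ is generated by the traces of cycles of positive length, and its zero set consists of the nilpotent representations.

By the Nullstellensatz, the matrix entries of all sufficiently long paths lie in $\fn B$. Therefore each $f_j$ evaluates to a matrix over the $\fn$-adic completion $\widehat B$, and modulo $\fn^m$ this matrix depends linearly on a finite jet of $\Phi$. The entries of these matrices are the partial derivatives of $\tr\,\Phi$. Let $\fa\subset\widehat B$ be the ideal they generate.

\begin{definition}\label{def:mu}
Put $T_m=\big(\widehat B/(\fa+\fn^m\widehat B)\big)^G$ and $\mu_d(\Phi)=\sup_m\dim T_m$. We say that $\Phi$ is \emph{isolated} if $\mu_d(\Phi)<\infty$ for all $d$.
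\end{definition}

\begin{lemma}\label{open}
For each $d$ and each integer $c\geq0$, the inequality $\mu_d(\Phi)\leq c$ is a Zariski open condition, defined over $\mathbb Q$, on a finite jet of $\Phi$.
\end{lemma}

\begin{proof}
Since $G$ is linearly reductive, $T_m$ is a quotient of $B^G/\fn^m$ and $T_m=T_{m+1}/\fn^mT_{m+1}$. If $\dim T_m=\dim T_{m+1}$, then
\begin{equation}\label{stable}
\fn^m\subseteq\fa+\fn^{m+1}\widehat B,
\end{equation}
and the dimensions are constant from $m$ on. Hence $\mu_d(\Phi)\leq c$ if and only if $\dim T_{c+1}\leq c$. Finally, $T_m$ is the cokernel of
\[
\big((B/\fn^mB)\ot E_d\big)^G\to B^G/\fn^m,\qquad (g_j)_j\mapsto\sum\nolimits_j\tr(g_jf_j).
\]
The target is finite dimensional, and the map depends linearly on a finite jet of $\Phi$, with rational coefficients. A lower bound on its rank is an open condition.
\end{proof}

\begin{definition}
An \emph{arc} of $\Lm$ is a free module $L$ of finite rank over $K[[t]]$, for some extension field $K$ of $k$, together with a $k$-algebra map $\Lm\to\End_{K[[t]]}(L)$ such that $\fm$ acts nilpotently on $L/Lt$. Its dimension vector records the ranks of the $e_vL$. The arc is \emph{nilpotent} if a power of $\fm$ kills $L$.
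\end{definition}

\begin{lemma}\label{arcs}
One has $\mu_d(\Phi)<\infty$ if and only if every arc of dimension vector $d$ is nilpotent.
\end{lemma}

\begin{proof}
The action on an arc is automatically continuous. So an arc with chosen bases of the $e_vL$ is the same thing as a $k$-algebra map $\widehat B/\fa\to K[[t]]$ sending $\fn$ into $(t)$. It is nilpotent exactly when $\fn$ is sent to zero. If $\mu_d(\Phi)$ is finite, then (\ref{stable}) holds for some $m$, and this forces the image of $\fn$ to vanish.

If $\mu_d(\Phi)$ is infinite, then $\fa$ contains no power of $\fn$. As $\widehat B$ is noetherian, some prime $\mathfrak p\supseteq\fa$ does not contain $\fn$. Every maximal ideal of $\widehat B$ contains $\fn$. Localize $\widehat B/\mathfrak p$ at a maximal ideal, and choose a discrete valuation ring dominating the result. Its completion has the form $K[[t]]$ with $K\supseteq k$, and we obtain an arc which is not nilpotent.
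\end{proof}

In particular, whether $\Phi$ is isolated depends only on the algebra $\Lm$.

\section{Construction of arcs}\label{sec:arc}

The argument of this section applies to the quotient of $F$ by any closed ideal contained in $\fm^2$.

\begin{definition}
A vertex $v$ is \emph{of free type} if there is a finite dimensional module $X$ for which the map $\Ext^1_\Lm(X,\Lm e_v)\to\Ext^1_\Lm(X,S_v)$ is nonzero.
\end{definition}

\begin{theorem}\label{arc-theorem}
If all vertices are of free type, then $\Lm$ has an arc which is not nilpotent.
\end{theorem}

\begin{proof}
For each $v$, choose an extension $0\to\Lm e_v\to C_v\to X_v\to0$, with $X_v$ finite dimensional, whose push-out to $S_v$ does not split. Then $e_v\in\fm C_v$. Otherwise $e_v$ would span a direct summand of the semisimple module $C_v/\fm C_v$, and projecting onto it would split the push-out. Summing over $v$ gives an extension
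\[
0\to\Lm\to C\to X\to0
\]
in which the image $u$ of $1\in\Lm$ can be written as
\[
u=x_1c_1+\cdots+x_nc_n,\qquad c_j\in C.
\]
Since $u\notin\fm u$, at least one $c_j$ has nonzero image in $X$. Let $r=\dim X$.

First we deform $X$ over the complete free algebra $R=k\lgg y_1,\ldots,y_n\rgg$, with maximal ideal $\fy$. Let $M$ be the cokernel of the map of $\Lm$-$R$-bimodules
\[
\varphi:\Lm\cot R\to C\cot R,\qquad a\ot g\mapsto au\ot g-\sum\nolimits_jac_j\ot y_jg.
\]
Choose a linear complement $X'$ of $\Lm u$ in $C$. Together with the inclusion of $X'\ot R$, the map $\varphi$ gives a map $(\Lm\oplus X')\cot R\to C\cot R$. This is an isomorphism plus a map that raises the degree in the $y_j$, so it is an isomorphism. Therefore $M$ is a free right $R$-module of rank $r$, and $M/M\fy\cong X$. The classes $\bar c_j\in M$ of the elements $c_j\ot1$ satisfy
\begin{equation}\label{exchange}
\sum\nolimits_jx_j\bar c_j=\sum\nolimits_j\bar c_jy_j.
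\end{equation}

We claim that for each $m\geq0$ there are $a\in\fm^m$ and an index $j$ such that
\begin{equation}\label{survive}
a\bar c_j\notin M\fy^{m+1}.
\end{equation}
For $m=0$ take $a=1$. Suppose that $a$ works for $m$. By (\ref{exchange}),
\[
\sum\nolimits_j(ax_j)\bar c_j=\sum\nolimits_j(a\bar c_j)y_j.
\]
The module $M$ is free, and words ending in different letters cannot cancel. So the right hand side is not in $M\fy^{m+2}$. Hence some $ax_j$ works for $m+1$, and the claim follows.

Next we specialize $R$. Let $K$ be the field of rational functions over $k$ in variables $z_{j,l}$, where $1\leq j\leq n$ and $l\in\mathbb Z/r$. Let $\sigma$ be its automorphism $z_{j,l}\mapsto z_{j,l+1}$. Form the skew power series ring $O=K[[s;\sigma]]$, in which $sz=\sigma(z)s$, and its division ring of fractions $\mathcal D=K((s;\sigma))$. The continuous homomorphism $R\to O$ given by $y_j\mapsto z_{j,0}s$ sends
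\[
y_{j_1}y_{j_2}\cdots y_{j_m}\mapsto z_{j_1,0}\,z_{j_2,1}\cdots z_{j_m,m-1}\,s^m.
\]
Distinct words of length $\leq r$ go to distinct monomials. Thus $R/\fy^{r+1}\to O/Os^{r+1}$ is injective. By (\ref{survive}) with $m=r$, the bimodule $L=M\ot_RO$ satisfies $\fm^rL\neq0$.

Now $L$ embeds in $V=L\ot_O\mathcal D$, a right vector space of dimension $r$ over $\mathcal D$. The subspaces $\fm^mV$ decrease strictly until they become constant. If they reached zero, they would do so within $r$ steps. Since $\fm^rV\neq0$, no power of $\fm$ kills $L$.

Finally, $t=s^r$ is central in $O$, and $O$ is a free right module of rank $r$ over the commutative subring $K[[t]]$. So $L$ is free of rank $r^2$ over $K[[t]]$, and $\Lm$ acts $K[[t]]$-linearly. The $\Lm$-module $L/Lt$ is filtered by $r$ copies of $L/Ls\cong X\ot K$, so $\fm$ acts nilpotently on it. Thus $L$ is the required arc.
\end{proof}

\section{The Calabi-Yau dichotomy}\label{sec:dich}

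Call $\Lm$ \emph{transitive} if for any two vertices $v,w$ there is a ring automorphism of $\Lm$, semilinear over $k$, which takes $e_v$ to $e_w$. This is automatic when $F$ is a complete free algebra.

\begin{theorem}\label{dichotomy}
Suppose that $\Phi$ is isolated and $\Lm$ is transitive. Then either $\Lm$ is finite dimensional and self-injective, or $\Phi$ is Calabi-Yau, but not both.
\end{theorem}

The proof needs three lemmas. Say that a vertex $v$ is \emph{of socle type} if $S_v$ embeds in the left module $\Lm$.

\begin{lemma}\label{restriction}
For finite dimensional modules $Y\subseteq X$, the restriction map $\Ext^1_\Lm(X,\Lm)\to\Ext^1_\Lm(Y,\Lm)$ is surjective.
\end{lemma}

\begin{proof}
Apply Lemma \ref{homology} to the exact sequence
\[
H_2(X^*,\Lm)\to H_2(Y^*,\Lm)\to H_1((X/Y)^*,\Lm).\qedhere
\]
\end{proof}

\begin{lemma}\label{socle}
If all vertices are of socle type, then $\Lm$ is finite dimensional and self-injective.
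\end{lemma}

\begin{proof}
For each $v$ choose a submodule $kz_v\cong S_v$ of $\Lm$. Choose $N$ so large that no $z_v$ lies in $\fm^N$. Then $kz_v\to\Lm\to\Lm/\fm^N$ is injective. The induced map
\[
\Ext^1_\Lm(\Lm/\fm^N,\Lm)\to\Ext^1_\Lm(S_v,\Lm)
\]
is surjective by Lemma \ref{restriction}, and it factors through $\Ext^1_\Lm(\Lm,\Lm)=0$. It follows that $\Ext^1_\Lm(X,\Lm)=0$ for every simple module $X$, and so for every finite dimensional one.

Suppose that $\fm^N\neq0$. Then $\fm^N/\fm^{N+1}\neq0$, so the class of some $a\in\fm^N$ spans a submodule of $\Lm/\fm^{N+1}$ isomorphic to some $S_v$. By the vanishing just proved, the map $a\mapsto z_v$ extends to a homomorphism $h:\Lm/\fm^{N+1}\to\Lm$. Then $z_v=ah(1)\in\fm^N$, a contradiction. Hence $\Lm$ is finite dimensional, and the same vanishing shows that it is self-injective.
\end{proof}

\begin{lemma}\label{exact}
If no vertex is of socle type or of free type, then $\Phi$ is Calabi-Yau.
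\end{lemma}

\begin{proof}
Let $X_N$ be the dual of the right module $\Lm/\fm^N$. By Lemma \ref{homology}(2), for every module $M$,
\begin{equation}\label{limits}
H_3(\Lm,M)=\varprojlim\Hom_\Lm(X_N,M),\qquad H_2(\Lm,M)=\varprojlim\Ext^1_\Lm(X_N,M).
\end{equation}
Since $\Lm$ has no simple submodule, $H_3(P_\bullet)=H_3(\Lm,\Lm)=0$.

For each vertex $v$, the map $H_2(\Lm,\Lm e_v)\to H_2(\Lm,S_v)$ is surjective because $H_1(\Lm,\fm e_v)=0$. It is also zero, by (\ref{limits}) and the assumption that $v$ is not of free type. Thus $H_2(\Lm,S_v)=0$. Induction on length gives $H_2(\Lm,\Lm/\fm^N)=0$ for all $N$, and passing to the limit gives $H_2(P_\bullet)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dichotomy}}]
Ring automorphisms preserve the radical $\fm$ and so are continuous. By transitivity, each of the two types therefore occurs at all vertices or at none. Since $\Phi$ is isolated, Theorem \ref{arc-theorem} and Lemma \ref{arcs} show that no vertex is of free type. Hence Lemma \ref{socle} or Lemma \ref{exact} applies. If $\Lm$ is finite dimensional and self-injective, then $H_3(P_\bullet)=\Hom_\Lm(\Lm^*,\Lm)\neq0$, so the two cases exclude each other.
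\end{proof}

\begin{remark}
Matrices of size one are not enough. For $n\geq2$, the superpotential $x_1^3+\cdots+x_n^3$ has finite $\mu_1$ and satisfies neither conclusion of the theorem. Its $\mu_2$ is infinite, as shown by the arc $x_1=tE_{12}$, $x_2=tE_{21}$, with the other variables zero. In the other direction, a Calabi-Yau superpotential need not be isolated. An example is $xyz-xzy$, whose Jacobi algebra is $k[[x,y,z]]$.
\end{remark}

\section{Noncommutative Tougeron theorem}\label{sec:Toug}

In the space of superpotentials with a given jet, a \emph{hypersurface} means the zero set of a nonzero polynomial in finitely many of the remaining coefficients.

\begin{theorem}(NC Tougeron Theorem)\label{Tougeron}
Let $\Phi_0$ be a superpotential on a finite quiver and let $N\geq3$. There is an isolated superpotential with the same $N$-jet as $\Phi_0$. Moreover, every superpotential with this jet is isolated, outside a countable union of hypersurfaces.
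\end{theorem}

We first treat one dimension vector at a time. Let $U_d\subseteq E_d$ be the open set of simple representations of the uncompleted path algebra $kQ$, other than the $S_v$. These representations are not nilpotent, and their orbits have dimension $\dim G_d-1$.

\begin{lemma}\label{conormal}
At each $\rho\in U_d$, the differentials of the traces of cycles of length $>N$ span the conormal space to the orbit of $\rho$.
\end{lemma}

\begin{proof}
Traces are invariant, so their differentials are conormal. Let $\eta\in E_d$ be killed by all the differentials in question. We must show that $\eta$ is tangent to the orbit.

Let $V$ be the space of $\rho$, and let $I\subset kQ$ be the ideal spanned by paths of length $>N$. By Burnside's theorem $\rho(kQ)=\End(V)$. The ideal $\rho(I)$ is nonzero, so it also equals $\End(V)$. Consider
\[
\tilde\rho=\rho+\varepsilon\eta:kQ\to\End(V)[\varepsilon],\qquad\varepsilon^2=0.
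\]
The intersection of its image with $\varepsilon\End(V)$ is an $\End(V)$-bimodule, so it is zero or everything.

In the second case $\tilde\rho$ is surjective. Then $\tilde\rho(I)$ is an ideal containing a unit, so it contains an element of trace $\varepsilon$. This contradicts the choice of $\eta$. In the first case the image of $\tilde\rho$ is the graph of a derivation of $\End(V)$ which kills every $\rho(e_v)$. Such a derivation is the commutator with an element of the Lie algebra of $G_d$. So $\eta$ is tangent to the orbit.
\end{proof}

\begin{lemma}\label{Bertini}
For each $d$ there is a polynomial superpotential $\Phi$ with the same $N$-jet as $\Phi_0$ and with $\mu_d(\Phi)<\infty$.
\end{lemma}

\begin{proof}
Replace $\Phi_0$ by its $N$-jet. Let $W$ be the span of the cycles with length in $(N,N']$. The spanning condition in Lemma \ref{conormal} is open in $\rho$. By noetherianity we may therefore take $N'$ so large that $W$ supplies the whole conormal space at every point of $U_e$, for every dimension vector $e\leq d$. Consider
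\[
Z_e=\{(\rho,\Psi)\in U_e\times W:\ \rho\text{ is a critical point of }\tr(\Phi_0+\Psi)\}.
\]
Its fibres over $U_e$ are affine subspaces of $W$ of codimension $\dim E_e-\dim G_e+1$. Hence $\dim Z_e\leq\dim W+\dim G_e-1$. For general $\Psi$, the fibre of $Z_e$ over $\Psi$ has dimension at most $\dim G_e-1$, and so it is a finite union of orbits. Choose $\Psi$ with this property for all $e\leq d$, and put $\Phi=\Phi_0+\Psi$.

Suppose that $\Phi$ has an arc $L$ of dimension vector $d$ which is not nilpotent. Extend the valuation of $K((t))$ to an algebraic closure $\Omega$. The representation $L\ot\Omega$ of $Q$ has a composition factor $\rho$ which is not nilpotent. It satisfies the equations $D_j\Phi=0$, so it is an $\Omega$-point of one of the finitely many orbits above. Therefore the trace of any cycle on $\rho$ lies in $k$.

On the other hand, every cycle of positive length acts nilpotently on $L/Lt$. Its eigenvalues on $L\ot\Omega$, and hence its trace on $\rho$, have positive valuation. So all these traces vanish and $\rho$ is nilpotent, a contradiction. Now apply Lemma \ref{arcs}.
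\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Tougeron}}]
List the dimension vectors as $d^{(1)},d^{(2)},\ldots$ and put $N_0=N$. Given $\Phi_{i-1}$ and $N_{i-1}$, Lemma \ref{Bertini} provides $\Phi_i$ with the same $N_{i-1}$-jet and with $\mu_{d^{(i)}}(\Phi_i)$ finite. By Lemma \ref{open}, there is $N_i>N_{i-1}$ such that $\mu_{d^{(i)}}$ is finite for every superpotential with the same $N_i$-jet as $\Phi_i$. The $\Phi_i$ converge to an isolated superpotential with the required $N$-jet.

The same two lemmas show that, for each $d$, the number $\mu_d$ is finite on a nonempty Zariski open set of finite jets extending the given one. The complement of this set lies in a hypersurface. This proves the second assertion.
\end{proof}

\begin{corollary}\label{dense}
Let $F=\CC\lgg x_1,\ldots,x_n\rgg$ and let $\Phi_0$ be a superpotential. Assume that $n\geq3$, or that $n=2$ and $\Phi_0$ has order $\geq4$. For every $N\geq3$, a very general superpotential with the same $N$-jet as $\Phi_0$ is Calabi-Yau.
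\end{corollary}

\begin{proof}
Such a superpotential is isolated by Theorem \ref{Tougeron}. Its Jacobi algebra is infinite dimensional by the result of \cite{IS,BW} recalled in the introduction. Apply Theorem \ref{dichotomy}.
\end{proof}

Isolated hypersurface singularities are finitely determined. So the corollary shows that each of them, if it has order $\geq3$ and at least three variables, is right equivalent to the abelianization of a Calabi-Yau superpotential.

Recall from \cite{DWZ} that $\Phi$ is \emph{rigid} if every cycle of positive length vanishes in $\Lm$ modulo the closed span of commutators.

\begin{corollary}\label{quiver}
Let $k=\CC$, and let $Q$ be a quiver whose automorphism group is transitive on vertices. Suppose that the coefficients in $\Phi$ of the cycles of length $\geq3$ are algebraically independent over $\mathbb Q$, or that $\Phi$ is rigid. Then either $\Lm$ is finite dimensional and self-injective, or $\Phi$ is Calabi-Yau.
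\end{corollary}

\begin{proof}
Let $g$ be an automorphism of $Q$. In the first case $\Phi$ satisfies every nonempty open condition defined over $\mathbb Q$, so it is isolated by Lemmas \ref{open} and \ref{Bertini}. The superpotential $g(\Phi)$ is obtained by permuting the coefficients of $\Phi$. This permutation extends to a field automorphism of $\CC$. Hence $\Lm$ is transitive.

In the second case all cycles of positive length have trace zero on every arc, so $\Phi$ is isolated by Lemma \ref{arcs}. Any two rigid superpotentials on $Q$ are right equivalent by \cite[Theorem 1.2]{HZ2}. Applied to $\Phi$ and $g(\Phi)$, this shows that $\Lm$ is transitive. In both cases Theorem \ref{dichotomy} applies.
\end{proof}

\begin{remark}
Hua and Zhou ask whether every rigid superpotential has a finite dimensional Jacobi algebra \cite[Question 1.3]{HZ2}. We do not settle this question. Corollary \ref{quiver} shows that a counterexample on a vertex-transitive quiver would have to be Calabi-Yau.
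\end{remark}

\section{Quasi-homogeneity of isolated superpotentials}\label{sec:Saito}

In this section $F=k\lgg x_1,\ldots,x_n\rgg$. A superpotential is \emph{weighted homogeneous of type} $(r_1,\ldots,r_n)$ if all its cyclic words have weight $1$ when $x_i$ is given weight $r_i$. Two superpotentials are \emph{right equivalent} if an automorphism of $F$ takes one to the other. The first part of the proof below follows \cite{HZ1}, with the observation that only the finiteness of $\mu_1$ is needed.

\begin{theorem}\label{Saito}
An isolated superpotential $\Phi$ is quasi-homogeneous if and only if it is right equivalent to a weighted homogeneous one with rational weights $0<r_i<1/2$. The weights are unique up to order. If $\Phi$ is quasi-homogeneous and $\Lm$ is infinite dimensional, then $\Lm$ is the completion of a connected graded 3-Calabi-Yau algebra with Hilbert series
\[
\Big(1-\sum\nolimits_iq^{r_i}+\sum\nolimits_iq^{1-r_i}-q\Big)^{-1}.
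\]
\end{theorem}

\begin{proof}
Weighted homogeneity implies quasi-homogeneity by the Euler identity \cite[Lemma 2.9]{HZ1}. Conversely, let $\Phi$ be quasi-homogeneous. By \cite[Lemma 2.1]{HZ1} there is a derivation $\xi$ of $F$ with $\xi(\Phi)=\Phi$. Let $f\in k[[x_1,\ldots,x_n]]$ be the abelianization of $\Phi$. The induced derivation sends $f$ to $f$, so it preserves the Jacobian ideal of $f$. In characteristic zero it then preserves the radical of this ideal, which is the maximal ideal because $\mu_1(\Phi)<\infty$. Thus $\xi(\fm)\subseteq\fm$.

By \cite[Theorem 3.5 and Lemma 4.4]{HZ1}, which assume nothing about the Jacobi algebra, $\xi$ has a semisimple part $\xi_S$ with $\xi_S(\Phi)=\Phi$. After a change of variables we have $\xi_S(x_i)=r_ix_i$ with $r_i\in k$. Every cyclic word of $\Phi$ then has weight $1$.

The series $f$ has order $\geq3$ and is not critical along the $x_i$-axis. So for each $i$ it contains a monomial $x_i^{m_i}x_{j(i)}$ with $m_i\geq2$, where $j(i)=i$ is allowed. The linear system
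\[
m_ir_i+r_{j(i)}=1,\qquad i=1,\ldots,n,
\]
is strictly diagonally dominant. Its solution is therefore unique and rational. Let $a$ and $b$ be the smallest and largest of the $r_i$. If $a\leq0$, the system gives $b\geq1-2a>0$. It then gives $a\leq1-2b\leq4a-1$, which is impossible. So all $r_i$ are positive, and $r_i=(1-r_{j(i)})/m_i<1/2$. Uniqueness follows from the uniqueness of the weights of $f$ \cite[Lemma 4.3]{Sa}.

For the last statement we may assume that $\Phi$ itself is weighted homogeneous, since being isolated depends only on $\Lm$. By Theorem \ref{dichotomy}, $P_\bullet$ is a resolution. Its generators have weights $0$, $r_i$, $1-r_i$ and $1$ in homological degrees $0,1,2,3$. Tensoring with $k$ and counting dimensions in each weight gives the formula.
\end{proof}

\end{document}
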